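\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf V}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Nil}{\mathcal N}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\Pre}{\operatorname{Pre}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[An elementary proof for $S_7$]{An elementary proof of the strong nonfinite basis property of $S_7$}
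\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16Y60, 08B05, 03C05}
\keywords{Additively idempotent semiring, finite basis problem, cover-free family, syntactic semiring}

\begin{document}

\begin{abstract}
We give a short proof that a finite additively idempotent semiring has no
finite identity basis if its variety contains the three-element semiring
$S_7$. The theorem is due to Wang, Yin and Wang and to Yue and Shao, who
derive it from the semilinearity of Parikh images and from estimates for
random hypergraphs. We replace both tools by an explicit family of
identities, verified by deleting and inserting loops in words. The proof
is self-contained and needs no counting beyond the pigeonhole principle.
The signature is $(+,\cdot)$ throughout, and multiplication need not be
commutative.
\end{abstract}

\maketitle

\section{Introduction}

An algebra $(R,+,\cdot)$ is an \emph{additively idempotent semiring}
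(\emph{ai-semiring}) if $+$ is a semilattice operation, $\cdot$ is
associative, and both distributive laws hold. It is \emph{finitely based}
if finitely many of its identities imply all the others, and
\emph{nonfinitely based} if not. We write $\V(R)$ for the variety that
$R$ generates.

This paper concerns the commutative ai-semiring $S_7=\{1,a,\infty\}$
defined by Table~\ref{tab:s7}. None of its elements is named by a
constant of the signature.

\begin{table}[ht]
\centering
\caption{Addition and multiplication in $S_7$.}
\label{tab:s7}
\begin{tabular}{c|ccc}
$+$ & $1$ & $a$ & $\infty$ \\
\hline
$1$ & $1$ & $\infty$ & $\infty$ \\
$a$ & $\infty$ & $a$ & $\infty$ \\
$\infty$ & $\infty$ & $\infty$ & $\infty$
\end{tabular}
\qquad
\begin{tabular}{c|ccc}
$\cdot$ & $1$ & $a$ & $\infty$ \\
\hline
$1$ & $1$ & $a$ & $\infty$ \\
$a$ & $a$ & $\infty$ & $\infty$ \\
$\infty$ & $\infty$ & $\infty$ & $\infty$
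\end{tabular}
\end{table}

That $S_7$ is nonfinitely based was discovered by Jackson, Ren and
Zhao~\cite{JRZ}. The property was then transferred to several larger
varieties by Wu, Ren and Zhao~\cite{WRZ} and by Gao, Jackson, Ren and
Zhao~\cite{GJRZ}. Problem~1.2 of Yue, Ren and Gao~\cite{YRG} asks whether
it passes to every finite ai-semiring $R$ with $S_7\in\V(R)$, that is,
whether $S_7$ is \emph{strongly nonfinitely based}. Wang, Yin and
Wang~\cite[Theorem~1.1]{WYW} and Yue and Shao~\cite[Corollary~1.2]{YS}
showed that it does.

\begin{theorem}\label{thm:main}
No finite ai-semiring $R$ with $S_7\in\V(R)$ is finitely based. In other
words, $S_7$ is strongly nonfinitely based.
\end{theorem}

Both proofs describe the letter counts of products in $(R,\cdot)$ by
semilinear sets, and then show that a suitable random hypergraph has
small edge intersections and realizes the necessary counts under every
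assignment. A condensed account of the first proof appears
in~\cite[Section~6]{Wang}. Our purpose is to give a simpler proof, in
which neither letter count vectors nor probability occur.

We keep the plan of~\cite{WYW}, which is to find an inequality
$w\preccurlyeq P$ that holds in $R$ but does not follow from a given
finite set of identities of $S_7$. Here $w$ is a linear word and $P$ is
the sum of all orderings of the members of a set system. We also keep the
private point lemma of~\cite{WYW}, for which we include a shortened proof.
The two main steps are done differently. For nonderivability, we observe
that any one word produced by a substitution depends on only boundedly
many of the substituted words. This removes the need to analyse the shape
of the identities being applied. For validity in $R$, we cut $w$ into many
segments. A bounded number of them already yield the value of $w$ and of
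all its prefixes, and each of the others can be replaced by a short loop.
The loops do not affect the product, and their positions supply the
private points.

After the notation of Section~\ref{sec:prelim}, these two steps occupy
Sections~\ref{sec:private} and~\ref{sec:products}.
Section~\ref{sec:main} combines them and recovers the separation
statement of~\cite{WYW} and the axiomatic rank statement of~\cite{YS}.

\section{Preliminaries}\label{sec:prelim}

Put $[k]=\{1,\ldots,k\}$. Fix a countably infinite set $X$ of variables.
A \emph{word} is an element of the free semigroup $X^+$; adjoining the
empty word gives $X^*$. The \emph{support} $\supp(u)$ of a word $u$ is
the set of variables in it, and $\occ(x,u)$ counts the occurrences of $x$
in $u$. A word without repeated variables is \emph{linear}. A
\emph{rearrangement} of $u$ is a word obtained by permuting its letters.

A \emph{polynomial} is a finite nonempty set of words, which we also write
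as a sum. Under union and setwise concatenation the polynomials form the
free ai-semiring $\Pol(X)$ on $X$; see~\cite[Theorem~2.5]{KP}. We
therefore treat identities as pairs of polynomials, and allow the
ai-semiring axioms in every deduction. A \emph{substitution} is a map
$\phi:X\to\Pol(X)$, extended to an endomorphism. Thus $\phi(f)$ consists
of the words $v_1\cdots v_t$ such that $v_i\in\phi(y_i)$ for some word
$y_1\cdots y_t\in f$ with $y_i\in X$.

The inequality $p\preccurlyeq q$ stands for the identity $p+q\approx q$.
We need two facts from Table~\ref{tab:s7}. First, $b+a=a$ only for $b=a$.
Second, a product of elements of $\{1,a\}$ equals $a$ if and only if
exactly one factor is $a$.

\section{Private points and finite sets of identities}\label{sec:private}

By a \emph{family} we mean a finite nonempty collection of finite
nonempty subsets of $X$. A \emph{private point} of a member is a point of
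it that lies in no other member. A set $Z\subseteq X$ is an \emph{exact
transversal} if it meets every member in exactly one point. The
connection between such sets and $S_7$ goes back
to~\cite[Proposition~5.5]{JRZ}. The following lemma, and the transversals
used to prove it, come from~\cite[Lemma~3.1]{WYW}.

\begin{lemma}\label{lem:private}
Let $p$ be a sum of linear words, and suppose that each member of the
family $\E=\{\supp(u):u\in p\}$ has a private point. If $v$ is a word and
$S_7\models v\preccurlyeq p$, then $v$ is linear and $\supp(v)\in\E$.
\end{lemma}

\begin{proof}
Given an exact transversal $Z$ of $\E$, send the variables in $Z$ to $a$
and the rest to $1$. Then $p$ takes the value $a$, and hence so does $v$.
This means that
\begin{equation}\label{eq:once}
\sum_{z\in Z}\occ(z,v)=1.
\end{equation}
Fix a private point $z_E$ of each $E\in\E$. By~\eqref{eq:once} for
$Z=\{z_E:E\in\E\}$, one of these points, say $z_D$, occurs once in $v$,
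and the others do not occur. For any $x\in X$, the set
\[
Z_x=\{x\}\cup\{z_E:E\in\E,\ x\notin E\}
\]
is also an exact transversal. For this set, \eqref{eq:once} reads
$\occ(x,v)=1$ if $x\in D$, and $\occ(x,v)+1=1$ if $x\notin D$. So $v$ is
linear with support $D$.
\end{proof}

A family $\F$ is \emph{$n$-cover-free} if no member is contained in a
union of at most $n$ other members; see~\cite{EFF}. Let $P_\F$ be the sum
of all linear words whose supports belong to $\F$. The congruence in the
next proof is the one by which Pol\'ak~\cite{Polak} defines the syntactic
semiring of a language.

\begin{lemma}\label{lem:nonderivable}
For every finite set $\Sigma$ of identities of $S_7$ there is an
$n\geq1$ with the following property. If $\F$ is $n$-cover-free and $w$
is a word not in $P_\F$, then $w\preccurlyeq P_\F$ does not follow from
$\Sigma$.
\end{lemma}

\begin{proof}
Choose $m\geq1$ so that each side of each identity in $\Sigma$ has at
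most $m$ words, all of length at most $m$. Put $n=m^{m+1}$. Given $\F$
and $w$, write $P=P_\F$, and define $p\sim q$ in $\Pol(X)$ to mean that
\[
lpl'\subseteq P\iff lql'\subseteq P\qquad\text{for all }l,l'\in X^*.
\]
This is a congruence. Indeed, $l(p+h)l'$ is the union of $lpl'$ and
$lhl'$, while $l(ph)l'$ and $l(hp)l'$ are the unions over $u\in h$ of
$lp(ul')$ and of $(lu)pl'$, respectively. Taking $l$ and $l'$ empty shows
that $w+P\not\sim P$, so $w\preccurlyeq P$ fails in the ai-semiring
$\Pol(X)/{\sim}$.

It remains to show that this quotient satisfies $\Sigma$, that is,
$\phi(f)\sim\phi(g)$ for each $f\approx g$ in $\Sigma$ and each
substitution $\phi$. By symmetry, it suffices to assume
$l\phi(f)l'\subseteq P$ and prove that an arbitrary $v\in l\phi(g)l'$
lies in $P$. Write $v=lv_1\cdots v_tl'$ with $y_1\cdots y_t\in g$ and
$v_i\in\phi(y_i)$. As $t\leq m$, we can choose nonempty subsets
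$\psi(y)\subseteq\phi(y)$ of size at most $m$, for $y\in X$, so that
$v_i\in\psi(y_i)$ for all $i$. The polynomial $p=l\psi(f)l'$ is contained
in $P$ and has at most $m\cdot m^m=n$ words. Since $\F$ is
$n$-cover-free, $p$ satisfies the hypothesis of Lemma~\ref{lem:private}.
Moreover, $v\in l\psi(g)l'$ and $S_7\models l\psi(g)l'\approx p$, so
$S_7\models v\preccurlyeq p$. Lemma~\ref{lem:private} gives $v\in P$.
\end{proof}

\section{Explicit realizations of products in finite semigroups}
\label{sec:products}

Fix a finite semigroup $S$, and put $r=|S|$ and $c=r2^r$. An assignment
$\nu:X\to S$ gives each word $u$ a value $\nu(u)$. Let
$\Pre(u)\subseteq S$ be the set of values of the nonempty prefixes of
$u$, including $u$ itself. Call a word $z$ a \emph{loop for $u$} if
$b\,\nu(z)=b$ for some $b\in\Pre(u)$. Both notions depend on $\nu$. Our
first lemma is a variant of the usual pumping argument for finite
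automata.

\begin{lemma}\label{lem:loops}
Let $w=w_1\cdots w_k$ be a product of words, and let $\nu:X\to S$. For
nonempty $U\subseteq[k]$, let $w_U$ be the product of the $w_d$ with
$d\in U$, in increasing order of $d$.
\begin{enumerate}
\item If $y_0,y_1,\ldots,y_r$ are consecutive letters of $w$, then
$y_{i+1}\cdots y_j$ is a loop for $w$ for some $0\leq i<j\leq r$.
\item There is a nonempty $U\subseteq[k]$ with $|U|\leq c$ such that,
whenever $z_1,\ldots,z_t$ are loops for $w$, some rearrangement of
$w_Uz_1\cdots z_t$ has value $\nu(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Two of the $r+1$ prefixes of $w$ ending at $y_0,\ldots,y_r$ have the
same value.

(ii) Put $\sigma(u)=(\nu(u),\Pre(u))$. This pair takes at most $c$
values. Also, $\sigma(u)=\sigma(u')$ implies $\sigma(uv)=\sigma(u'v)$,
because $\Pre(uv)=\Pre(u)\cup\nu(u)\Pre(v)$. Choose a smallest nonempty
set $U=\{d_1<\cdots<d_s\}$ with $\sigma(w_U)=\sigma(w)$. If $s>c$, then
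$\sigma(w_{d_1}\cdots w_{d_i})=\sigma(w_{d_1}\cdots w_{d_j})$ for some
$1\leq i<j\leq s$, and $d_{i+1},\ldots,d_j$ could be removed from $U$.
Hence $|U|\leq c$.

If $\nu(u)\nu(z)=\nu(u)$, then passing from $uv$ to $uzv$, where
$v\in X^*$, keeps the value and loses no prefix value. Since
$\Pre(w_U)=\Pre(w)$, we can insert $z_1,\ldots,z_t$ into $w_U$ in this
way, one after another. The resulting word has value
$\nu(w_U)=\nu(w)$.
\end{proof}

The position of the loop in~(i) depends on $\nu$, whereas our family must
be fixed in advance. The next lemma lets us guess these positions. It is
a many-valued, closed form of the recursion that Porschen, Speckenmeyer
and Zhao~\cite{PSZ} and Scheder~\cite{Scheder} use to construct
unsatisfiable linear CNF formulas.

For a tuple $\alpha=(\alpha_0,\ldots,\alpha_k)$ in a product
$A=A_0\times\cdots\times A_k$ and for $d\in[k]$, let $\alpha^{(d)}$ be
the tuple obtained by replacing $\alpha_d$ with a new symbol $*$. We call
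it a \emph{line of $A$ in direction $d$}. Note that
\begin{equation}\label{eq:lines}
\text{if $\alpha\neq\beta$, then $\alpha^{(d)}=\beta^{(d)}$ for at most one $d\in[k]$.}
\end{equation}

\begin{lemma}\label{lem:guess}
Let $A_0$ and $J$ be finite nonempty sets, and let $k\geq1$. There are
finite nonempty sets $A_1,\ldots,A_k$ and maps $g_1,\ldots,g_k$ from
$A=A_0\times\cdots\times A_k$ to $J$ with the following property. For
every $U\in A_0$ and every map $\chi$ from the lines of $A$ to $J$, some
$\alpha\in A$ satisfies
\[
\alpha_0=U\qquad\text{and}\qquad
g_d(\alpha)=\chi(\alpha^{(d)})\quad\text{for all }d\in[k].
\]
\end{lemma}

\begin{proof}
For $d=k,k-1,\ldots,1$, let $A_d$ be the set of all functions
$A_{d+1}\times\cdots\times A_k\to J$. A function of no arguments is a
constant, so $A_k=J$. Define
\[
g_d(\alpha)=\alpha_d(\alpha_{d+1},\ldots,\alpha_k).
\]
Given $U$ and $\chi$, put $\alpha_0=U$, and for $d=1,\ldots,k$ in turn
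let $\alpha_d\in A_d$ be the function
\[
(\beta_{d+1},\ldots,\beta_k)\longmapsto
\chi(\alpha_0,\ldots,\alpha_{d-1},*,\beta_{d+1},\ldots,\beta_k).
\]
Evaluating it at $(\alpha_{d+1},\ldots,\alpha_k)$ gives
$g_d(\alpha)=\chi(\alpha^{(d)})$.
\end{proof}

\begin{lemma}\label{lem:cover}
For every $n\geq1$ there are a linear word $w$ and an $n$-cover-free
family $\F$ such that $w\notin P_\F$ and, under every assignment
$X\to S$, some word of $P_\F$ has the same value as $w$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:guess} with
\[
k=(n+1)(c+1),\qquad A_0=\{U\subseteq[k]:|U|\leq c\},\qquad
J=\{I\subseteq[r]:I\neq\varnothing\}.
\]
Take distinct variables $x_{\lambda,j}$, one for each line $\lambda$ of
$A$ and each $j\in\{0,\ldots,r\}$. Listing the lines in any fixed order,
put
\[
w_d=\prod_{\lambda\text{ in direction }d}
x_{\lambda,0}x_{\lambda,1}\cdots x_{\lambda,r},
\qquad w=w_1\cdots w_k.
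\]
Let $\F=\{E_\alpha:\alpha\in A\}$, where $E_\alpha\subseteq\supp(w)$ is
defined by
\begin{equation}\label{eq:members}
E_\alpha\cap\supp(w_d)=
\begin{cases}
\supp(w_d)&\text{if }d\in\alpha_0,\\
\{x_{\alpha^{(d)},j}:j\in g_d(\alpha)\}&\text{if }d\notin\alpha_0.
\end{cases}
\end{equation}
Each $E_\alpha$ is nonempty. As $k>c$, there is a
$d\in[k]\setminus\alpha_0$, and then $E_\alpha$ omits
$x_{\alpha^{(d)},0}$. Thus $w\notin P_\F$.

To see that $\F$ is $n$-cover-free, let $\alpha\in A$ and
$B\subseteq A\setminus\{\alpha\}$ with $|B|\leq n$. Discard from $[k]$
the elements of $\alpha_0$ and, for each $\beta\in B$, the elements of
$\beta_0$ and any $d$ with $\beta^{(d)}=\alpha^{(d)}$.
By~\eqref{eq:lines}, at most $c+n(c+1)<k$ indices are discarded. Take a
remaining index $d$ and any $j\in g_d(\alpha)$. By~\eqref{eq:members},
the variable $x_{\alpha^{(d)},j}$ lies in $E_\alpha$ and in no $E_\beta$
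with $\beta\in B$.

Finally, let $\nu:X\to S$. For each line $\lambda$,
Lemma~\ref{lem:loops}(i) gives an interval
$\chi(\lambda)=\{i+1,\ldots,j\}\in J$ such that
$z_\lambda=x_{\lambda,i+1}\cdots x_{\lambda,j}$ is a loop for $w$. Take
$U\in A_0$ from Lemma~\ref{lem:loops}(ii), and then $\alpha$ from
Lemma~\ref{lem:guess}. Since $\alpha_0=U$ and
$g_d(\alpha)=\chi(\alpha^{(d)})$ for all $d$, the word
\[
w_U\prod_{d\in[k]\setminus U}z_{\alpha^{(d)}}
\]
is linear with support $E_\alpha$. All its rearrangements therefore
belong to $P_\F$, and by the choice of $U$ one of them has value
$\nu(w)$.
\end{proof}

\begin{remark}
The word $w$ and the family $\F$ depend only on $n$ and $|S|$. The price
of the explicit construction is its size. The number of variables is a
tower of exponentials of height about $k$, far more than the random
construction of~\cite{WYW} requires. This number plays no role in
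Theorem~\ref{thm:main}.
\end{remark}

\section{The main theorem and axiomatic rank}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma$ be any finite set of identities of $R$. They hold in
$S_7\in\V(R)$, so Lemma~\ref{lem:nonderivable} supplies an integer $n$.
Take $w$ and $\F$ from Lemma~\ref{lem:cover} for this $n$ and for
$S=(R,\cdot)$. Under each assignment in $R$, the value of $w$ is that of
a summand of $P_\F$. Hence $R\models w\preccurlyeq P_\F$. By
Lemma~\ref{lem:nonderivable}, this identity does not follow from
$\Sigma$, so $\Sigma$ is not a basis for $R$.
\end{proof}

The same lemmas yield two known refinements, namely
\cite[Corollary~5.1]{WYW} and the axiomatic rank conclusion
of~\cite[Theorem~1.1]{YS}. Let $\Nil$ be the subvariety of $\V(S_7)$
defined by $x^2y\approx x^2$. For an algebra or variety $\mathcal W$, let
$\Id_t(\mathcal W)$ be the set of its identities in at most $t$
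variables. We use Birkhoff's theorem that, for a finite algebra $Q$ of
finite signature, $\Id_t(Q)$ follows from a finite subset
\cite[Chapter~V, Theorem~4.2]{BS}.

\begin{corollary}\label{cor:rank}
Let $R$ be a finite ai-semiring and let $t\geq1$. Some identity of $R$
does not follow from $\Id_t(\Nil)$, and in particular does not follow
from $\Id_t(S_7)$. Consequently, no variety $\mathcal W$ with
$\Nil\subseteq\mathcal W\subseteq\V(R)$ is defined by identities in
boundedly many variables.
\end{corollary}

\begin{proof}
We first check that Lemma~\ref{lem:private} holds with $\Nil$ in place
of $S_7$. Suppose that $\Nil\models v\preccurlyeq p$. Let $Y$ be the set
of variables in $v+p$, and let $T$ be the set of exact transversals of
$\E$ contained in $Y$. The tuples in $S_7^T$ other than $(1,\ldots,1)$
form a subsemiring. Identifying all tuples that have an entry $\infty$
gives a quotient in which every square is the zero, so this quotient lies
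in $\Nil$. Send $x\in Y$ to the tuple whose entry at $Z$ is $a$ if
$x\in Z$ and $1$ otherwise. This tuple is not $(1,\ldots,1)$, because
$x\in Z_x\in T$. Now $p$ takes the value $(a,\ldots,a)$, and hence so
does $v$. This proves~\eqref{eq:once} for all $Z\in T$. The rest of the
proof of Lemma~\ref{lem:private} is unchanged, since only $x\in Y$ need
be considered.

The proof of Lemma~\ref{lem:nonderivable} now applies to any finite set
of identities of $\Nil$. The free algebra of rank $t$ in $\Nil$ is finite
and has the same identities in $t$ variables as $\Nil$. By Birkhoff's
theorem, $\Id_t(\Nil)$ follows from a finite subset $\Sigma$. As in the
proof of Theorem~\ref{thm:main}, Lemma~\ref{lem:cover} gives an identity
of $R$ that does not follow from $\Sigma$. For the last assertion, this
identity holds in $\mathcal W$, and
$\Id_t(\mathcal W)\subseteq\Id_t(\Nil)$.
\end{proof}

The applications to power semirings in~\cite[Section~5]{WYW} depend only
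on the statement of Theorem~\ref{thm:main}, so they too can be obtained
without semilinear sets or probability.

\end{document}
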